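\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\DThat}{\widehat{\mathsf{DT}}}
\newcommand{\Zsf}{\mathsf{Z}}
\newcommand{\Zhat}{\widehat{\mathsf{Z}}}
\newcommand{\Vsf}{\mathsf{V}}

\title[Donaldson--Thomas invariants of $K3\times E$ via hooks]
{Donaldson--Thomas invariants of $K3\times E$ via hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

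\begin{abstract}
Bryan computed the reduced Donaldson--Thomas partition functions of
$K3\times E$ for primitive classes of square $-2$ and $0$. His result is
unconditional for unweighted Euler characteristics, and assumes a
conjecture of Bryan and Kool for the Behrend function weighted ones. We
give a short, self-contained proof of both parts under the same
hypotheses. Two elementary bijections and the $q$-binomial theorem
replace the Schur function formula for the topological vertex and the
Bloch--Okounkov correlation functions. Serre duality on the $K3$ surface
replaces the computation of tangent spaces at monomial curves.
\end{abstract}

\maketitle

\section{Overview}

Let $X$ be the product of a $K3$ surface $S$ and an elliptic curve $E$.
The Igusa cusp form conjecture of Oberdieck and Pandharipande \cite{OP}
predicts a Jacobi form for the count of curves on $X$ lying over a
primitive class of square $2h-2$ on $S$. Bryan \cite{Bryan} defined such
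counts as Euler characteristics of Hilbert schemes modulo translation,
with and without Behrend's weight, and evaluated them for $h=0$ and
$h=1$. This paper gives a simpler proof of his theorem, which is
Theorem~\ref{thm:main} below.

The original proof rests on three substantial computations. One is the
formula of Okounkov, Reshetikhin and Vafa for the topological vertex
\cite{ORV}. Another is a pair of trace identities, which Bryan, Kool and
Young \cite{BKY} derive from the one and two point functions of Bloch and
Okounkov \cite{BO}. The last is an adaptation of the long calculation of
$\Ext$ groups at locally monomial curves in \cite{BK}. We use none of
them. Beyond the standard foundations, we quote only the $q$-binomial
theorem, the classical local models for a $(-2)$-curve and an elliptic
fiber, the smoothness of $\Hilb^{d}(S)$, and the formal properties of the
Behrend function.

The weighted half of Bryan's theorem assumes a conjecture from \cite{BK},
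and we keep that hypothesis. The weighted formulas have since been
established without it by much heavier means. Oberdieck and Shen \cite{OS}
obtain the stable pairs version from derived equivalences, wall-crossing
and Gromov--Witten theory, and Oberdieck \cite{Ob} identifies the stable
pairs invariants with Bryan's. The Igusa cusp form conjecture was then
completed for all $h$ by Oberdieck and Pixton \cite{OPix}.

The proof runs as follows. A circle acts near each curve of the linear
system on $S$. One localization reduces both counts to subschemes obtained
by adding points to explicit Cohen--Macaulay curves. The answer is then a
product of ratios of two box counting series, and we find each ratio
without evaluating its numerator or denominator. The two are coefficients
of a single finite product over hooks, and all factors of that product
cancel except those at the boundary. The ratios are summed in a few lines.
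Finally, a dimension count on $S$ shows that the Hilbert scheme of $X$ is
smooth at our Cohen--Macaulay curves, and this gives the signs. The count
makes no use of monomial ideals or of the singularity type of the curve.

\smallskip
\emph{Sources of the ideas.} The reduction to Cohen--Macaulay curves and
to local series is that of \cite{Bryan,BK}. Our circle is a compact
substitute for the torus and Mordell--Weil actions in \cite[\S6]{Bryan}.
The formulas of Proposition~\ref{prop:ratio} and
Lemmas~\ref{lem:R1} and~\ref{lem:R2} appear in \cite{BKY} with different
proofs. Diagonal slicing of plane partitions is taken from \cite{OR,ORV}.
The product over hooks is Gansner's \cite{Gansner}, and we prove it with
Pak's reflections \cite{Pak}. For other applications of these tools to the
vertex, see \cite{GY,ALM}. Lemma~\ref{lem:R2} is equivalent to the count
of hooks of given length due to Bessenrodt \cite{Bess} and to Bacher and
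Manivel \cite{BM}. In Proposition~\ref{prop:smooth}, the lower bound uses
the description of nested Hilbert schemes by Gholampour and Thomas
\cite{GT}, and the use of Serre duality is modeled on the smoothness of
moduli of coherent systems on a $K3$ surface \cite{KY}.

\section{Definitions and the main theorem}

We work over $\CC$. Let $S$ be a projective $K3$ surface with a primitive
curve class $\beta$ of square $2h-2$, where $h\in\{0,1\}$. Let $E$ be an
elliptic curve with origin $o$, and put $X=S\times E$. As in \cite{Bryan},
$S$ and $E$ are generic. We need only the following.
\begin{itemize}
\item If $h=0$, then $\beta$ is the class of a smooth rational curve.
\item If $h=1$, then $\beta$ is the fiber class of an elliptic fibration
$S\to\PP^{1}$ with $24$ nodal fibers. No curve isogenous to $E$ has
$j$-invariant equal to $0$, to $1728$, or to a critical value of the
$j$-map of this fibration.
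\end{itemize}
For a given $S$, the last condition excludes countably many $E$. In both
cases every member of the linear system $|\beta|\cong\PP^{h}$ is integral.

For a constructible function $f$ on $Y$, write
$\int_{Y}f\,de=\sum_{k}k\,e(f^{-1}(k))$, where $e$ is the Euler
characteristic. Let $\nu$ denote the Behrend function \cite{Behrend}. It
equals $(-1)^{\dim}$ at smooth points, it is multiplicative on products,
and it changes by $(-1)^{r}$ under a smooth morphism of relative dimension
$r$. By Artin approximation, its value at a point therefore depends only
on the completed local ring.

Let $\Hilb^{d,n}$ be the Hilbert scheme of subschemes $Z\subset X$ of
class $\beta+dE$ with $\chi(\cO_{Z})=n$. The group $E$ acts on it by
translation, and Bryan's partition functions are
\begin{align*}
\DThat_{h}(X)&=\sum_{d,n}q^{d-1}p^{n}\,e\bigl(\Hilb^{d,n}/E\bigr),\\
\DT_{h}(X)&=\sum_{d,n}q^{d-1}(-p)^{n}
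\int_{\Hilb^{d,n}/E}\nu_{\Hilb^{d,n}/E}\,de .
\end{align*}
From now on, $\nu$ without a subscript is the Behrend function of the full
Hilbert scheme of $X$. For a Cohen--Macaulay curve $W\subset X$, let
$\Hilb^{m}(X,W)$ be the locus of subschemes $Z\supset W$ for which
$I_{W}/I_{Z}$ has length $m$. We state the conjecture of Bryan and Kool
only for our threefold.

\begin{conjecture}[{\cite{BK}; see \cite[\S6]{Bryan}}]\label{conj:BK}
Suppose that $W_{\mathrm{red}}$ is, formally at each point, a union of
coordinate axes in $\CC^{3}$. Then
\[
\int_{\Hilb^{m}(X,W)}\nu\,de=(-1)^{m}\,\nu(W)\,e\bigl(\Hilb^{m}(X,W)\bigr).
\]
\end{conjecture}

Put $P=\sum_{\lambda}q^{|\lambda|}=\prod_{m\geq1}(1-q^{m})^{-1}$, where the
sum is over all partitions.

\begin{theorem}[Bryan]\label{thm:main}
We have
\begin{align*}
\DThat_{0}(X)&=\frac{pq^{-1}}{(1-p)^{2}}\prod_{m\geq1}
(1-q^{m})^{-20}(1-pq^{m})^{-2}(1-p^{-1}q^{m})^{-2},\\
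\DThat_{1}(X)&=24q^{-1}P^{24}\Bigl(\frac{1}{12}+\frac{p}{(1-p)^{2}}
+\sum_{d\geq1}\sum_{k|d}k(p^{k}+2+p^{-k})q^{d}\Bigr).
\end{align*}
If Conjecture~\ref{conj:BK} holds, then $\DT_{0}(X)=-\DThat_{0}(X)$ and
\[
\DT_{1}(X)=-24q^{-1}P^{24}\Bigl(\frac{1}{12}+\frac{p}{(1-p)^{2}}
+\sum_{d\geq1}\sum_{k|d}k(p^{k}-2+p^{-k})q^{d}\Bigr).
\]
\end{theorem}

The last bracket is the Weierstrass function $\wp$. With $\Delta=qP^{-24}$
and the theta function $F$ normalized as in \cite{Bryan}, the weighted
formulas read $\DT_{0}(X)=1/(F^{2}\Delta)$ and
$\DT_{1}(X)=-24\wp/\Delta$, as predicted in \cite{OP}.

\section{Preliminaries}

\subsection{Euler characteristics}
We use freely that an integral against $de$ may be computed by first
integrating over the fibers of a morphism. We also need two standard
lemmas. The proof of the first goes back to \cite{BB}.

\begin{lemma}\label{lem:loc}
Let $G=(\RR/\ZZ)^{r}$ act continuously, by algebraic automorphisms, on a
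quasi-projective variety $Y$. Let $f$ be an invariant constructible
function, and let $Y_{0}$ be an invariant constructible set containing
$Y^{G}$. Then $\int_{Y}f\,de=\int_{Y_{0}}f\,de$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. The $\ell^{k}$-torsion subgroups of $G$ have dense
union, so their fixed loci, which are Zariski closed, equal $Y^{G}$ for
large $k$. Hence a finite $\ell$-group acts without fixed points on each
level set of $f$ in $Y\setminus Y_{0}$. The Euler characteristic of that
level set is divisible by every prime $\ell$, so it is zero.
\end{proof}

For an ideal sheaf $I$ on $Y$, let $Q(I)=\sum_{m}e(\Quot^{m}(I))p^{m}$,
where $\Quot^{m}(I)$ parameterizes quotients of length $m$. Define
$Q_{y}(I)$ in the same way using quotients supported at $y$. It depends
only on the completion of $I$ at $y$. If $Y$ is smooth and $I$ is monomial
in local coordinates at $y$, then by Lemma~\ref{lem:loc} the series
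$Q_{y}(I)$ counts monomial subideals of $I$ by colength.

\begin{lemma}\label{lem:prod}
Suppose that $Y$ is a finite disjoint union of locally closed sets $Y_{i}$
and that $Q_{y}(I)=Q_{i}$ for all $y\in Y_{i}$. Then
$Q(I)=\prod_{i}Q_{i}^{e(Y_{i})}$.
\end{lemma}

\begin{proof}
A quotient is the direct sum of its stalks. Ordered $k$-tuples of distinct
points of $Y_{i}$ form a space of Euler characteristic
$k!\binom{e(Y_{i})}{k}$, on which the symmetric group acts freely.
Integrating over the possible supports therefore gives
$Q(I)=\prod_{i}\sum_{k}\binom{e(Y_{i})}{k}(Q_{i}-1)^{k}$.
\end{proof}

For the structure sheaf of a smooth surface $Y$, this is G\"ottsche's
formula
\begin{equation}\label{eq:gottsche}
\sum_{d}e(\Hilb^{d}(Y))q^{d}=P^{e(Y)}.
\end{equation}

\subsection{Curves on $X$}
Following \cite{Bryan}, we call the curves $\{s\}\times E$
\textbf{horizontal}. Since the members of $|\beta|$ are integral, each
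$Z\in\Hilb^{d,n}$ contains exactly one integral curve $\Gamma$ which is
not horizontal. It has multiplicity one and maps birationally to some
$C\in|\beta|$. Let $\deg\Gamma$ be its degree over $E$.

If $\deg\Gamma=0$, then $\Gamma$ is a translate of $C\times\{o\}$ and is
called \textbf{vertical}. Otherwise it is called \textbf{diagonal}. A
diagonal curve is not rational. So in that case $h=1$, the fiber $C$ is
smooth, and $\Gamma$ is the graph of an unramified map $C\to E$. We will
see in \S\ref{subsec:diag} that, up to translation, there are finitely
many diagonal curves of each degree.

Let $\Hilb^{d,n}_{\Gamma}\subset\Hilb^{d,n}$ be the closed set of
subschemes containing $\Gamma$, and put
\[
\Zhat(\Gamma)=\sum_{d,n}q^{d}p^{n}\,e\bigl(\Hilb^{d,n}_{\Gamma}\bigr),
\qquad
\Zsf(\Gamma)=-\sum_{d,n}q^{d}(-p)^{n}\int_{\Hilb^{d,n}_{\Gamma}}\nu\,de .
\]
No nonzero translation preserves $\Gamma$. Hence
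$\Hilb^{d,n}\to\Hilb^{d,n}/E$ is an $E$-torsor, and the Behrend function
of the quotient pulls back to $-\nu$. Choosing one $\Gamma$ in each
translation class, we get
\begin{equation}\label{eq:sum}
q\,\DThat_{h}(X)=\int_{C\in|\beta|}\Zhat(C\times\{o\})\,de
+\sum_{\Gamma\text{ diagonal, mod }E}\Zhat(\Gamma),
\end{equation}
and the same equation holds with the hats removed.

\subsection{A circle action}
Let $T\subset\CC^{*}$ be the unit circle.

\begin{lemma}\label{lem:circle}
For each $C\in|\beta|$, the group $T$ acts by biholomorphisms on an
analytic neighborhood $U\subset S$ of $C$ and preserves $C$. The set
$\Sigma$ of fixed points on $C$ has $e(C)$ elements and includes the node,
if there is one. At each point of $\Sigma$ there are coordinates in which
$u\cdot(x,y)=(u^{\pm1}x,u^{\mp1}y)$ and $C$ is given by $y=0$ or by
$xy=0$.
\end{lemma}

\begin{proof}
A $(-2)$-curve contracts to an $A_{1}$ singularity. A neighborhood of it
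is therefore isomorphic to a neighborhood of the zero section of
$T^{*}\PP^{1}$ \cite[Ch.~III]{BHPV}. Use the action induced by rotating
$\PP^{1}$.

Near a smooth or nodal fiber, and away from the node, an elliptic
fibration is a family $\CC^{*}/\kappa(t)^{\ZZ}$ over a disc, with
$|\kappa|<1$ \cite{Kodaira}, \cite[Ch.~V]{BHPV}. In the nodal case
$\kappa(t)=t$, the smooth part of the central fiber is $\CC^{*}$, and the
node has coordinates $(x,y)=(w,t/w)$, where $w$ is the coordinate on
$\CC^{*}$. Let $T$ act by multiplication on $w$.
\end{proof}

At a point of $\Sigma$, \emph{every $T$-invariant ideal of finite colength
is monomial}. Indeed, the weight spaces of $\CC[x,y]$ are $x^{k}\CC[xy]$
and $y^{k}\CC[xy]$, and a $\CC[xy]$-submodule of one of these which
contains a monomial is generated by a monomial.

Given $\Gamma$ over $C$, we extend the action to $U\times E$ so that it
preserves $\Gamma$. If $\Gamma$ is vertical, $T$ acts trivially on $E$. If
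$\Gamma$ is the graph of $g\colon C\to E$, then $T$ acts on $C$ by
translations, and we let it act on $E$ by the translations that make $g$
equivariant.

\section{The contribution of a single curve}

In this section we fix $\Gamma$, its image $C$, and the set $\Sigma$.

\subsection{Reduction to Cohen--Macaulay curves}
Call a finite subscheme $A\subset S$ \textbf{admissible} if it meets $C$
only in $\Sigma$ and is monomial there. It is thus given by a partition
$\lambda(s)$ for each $s\in\Sigma$ and an arbitrary finite subscheme of
$S\setminus C$. The scheme-theoretic union
\[
W_{A}=\Gamma\cup(A\times E)
\]
is a Cohen--Macaulay curve which satisfies the hypothesis of
Conjecture~\ref{conj:BK}. Put $n_{A}=\chi(\cO_{W_{A}})$.

\begin{proposition}\label{prop:reduce}
For $f=1$ and for $f=\nu$,
\[
\int_{\Hilb^{d,n}_{\Gamma}}f\,de
=\int_{A}\Bigl(\int_{\Hilb^{n-n_{A}}(X,W_{A})}f\,de\Bigr)de,
\]
where $A$ runs over the admissible subschemes of length $d-\deg\Gamma$.
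\end{proposition}

\begin{proof}
The right side is the integral of $f$ over the constructible set $Y_{0}$
of those $Z\in\Hilb^{d,n}_{\Gamma}$ which contain one of these curves
$W_{A}$. Here $A$ is determined by $Z$, because $W_{A}$ is then the
maximal Cohen--Macaulay curve in $Z$.

Each $Z\in\Hilb^{d,n}_{\Gamma}$ is uniquely a disjoint union
$Z'\sqcup Z''$, with $Z'$ supported on $C\times E$ and $Z''$ disjoint from
$C\times E$. Fixing the class and holomorphic Euler characteristic of
$Z''$ divides $\Hilb^{d,n}_{\Gamma}$ into finitely many pieces. Each piece
is the bijective image of a product $H'\times H''$ of locally closed
subsets of $\Hilb(X)$. Disjoint subschemes deform independently, so
$\nu(Z)=\nu(Z')\nu(Z'')$.

The group $E$ acts on $H''$ and preserves $\nu$. The circle $T$ acts on
every infinitesimal neighborhood of $C\times E$, and by GAGA it does so by
algebraic automorphisms. One such neighborhood contains all $Z'\in H'$, so
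$T$ acts on $H'$. This action also preserves $\nu$, because the completed
local ring of $\Hilb(X)$ at $Z'$ depends only on the formal neighborhood
of $Z'$ in $X$. The resulting action of $T\times E$ on $H'\times H''$
preserves the preimage of $Y_{0}$. By Lemma~\ref{lem:loc}, it remains to
check that every fixed point lies in $Y_{0}$.

If $Z''$ is $E$-invariant, it is the product of $E$ with a finite
subscheme of $S\setminus C$. If $Z'$ is $T$-invariant, its horizontal
components lie over a finite $T$-stable subset of $C$, and hence over
$\Sigma$. In particular there are none when $\Gamma$ is diagonal. When
$\Gamma$ is vertical, the primary component of $Z'$ along $\{s\}\times E$
is $T$-invariant and flat over $E$. Its fibers are monomial subschemes of
a fixed length. There are finitely many of these, so the family is
constant. Thus $Z'\sqcup Z''\in Y_{0}$.
\end{proof}

\subsection{The local series}
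Identify a partition $\lambda$ with the set of $(i,j)\in\ZZ_{\geq0}^{2}$
such that $i<\lambda_{j+1}$. Let $I_{\lambda}$ be the ideal generated by
the $x^{i}y^{j}$ with $(i,j)\notin\lambda$. Put $g_{0}=1$, $g_{1}=y$ and
$g_{2}=xy$, so that the plane curve $g_{\epsilon}=0$ has $\epsilon$
branches. Let $\pi_{\epsilon}(i,j)$ be $1$ if
$x^{i}y^{j}\notin(g_{\epsilon})$ and $0$ otherwise.

Consider a monomial subideal of finite colength in
$I_{\lambda}\cap(g_{\epsilon},z)\subset\CC[[x,y,z]]$. For
$(i,j)\notin\lambda$, let $\pi(i,j)$ be the number of monomials
$x^{i}y^{j}z^{k}$ which it omits. This identifies such subideals with the
functions
\[
\pi\colon\ZZ_{\geq0}^{2}\setminus\lambda\longrightarrow\ZZ_{\geq0}
\]
which weakly decrease in both variables and agree with $\pi_{\epsilon}$
outside a finite set. Extend $\pi$ by zero on $\lambda$, and define
\[
\|\pi\|=\sum_{i,j\geq0}\bigl(\pi(i,j)-\pi_{\epsilon}(i,j)\bigr),\qquad
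\Vsf^{\epsilon}_{\lambda}=\sum_{\pi}p^{\|\pi\|},\qquad
R_{\epsilon}=\sum_{\lambda}q^{|\lambda|}\,
\frac{\Vsf^{\epsilon}_{\lambda}}{\Vsf^{0}_{\lambda}} .
\]
The colength of the subideal is
$\|\pi\|+\dim\CC[x,y]/(I_{\lambda},g_{\epsilon})$.

\begin{proposition}\label{prop:Z}
If $\Gamma$ is diagonal, then $\Zhat(\Gamma)=q^{\deg\Gamma}P^{24}$. If
$\Gamma=C\times\{o\}$, and $\epsilon(s)$ is the number of branches of $C$
at $s$, then
\[
\Zhat(\Gamma)=p^{1-h}\,P^{24-e(C)}\prod_{s\in\Sigma}R_{\epsilon(s)} .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduce}, $\Zhat(\Gamma)$ is the integral of
$q^{\deg\Gamma+\operatorname{length}A}\,p^{n_{A}}Q(I_{W_{A}})$ over all
admissible $A$. The local series of $I_{W_{A}}$ is constant on each of the
following subsets of $X$:
\begin{enumerate}
\item the point $(s,o)$, for $s\in\Sigma$;
\item the curve $\{s\}\times(E\setminus\{o\})$, for $s\in\Sigma$;
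\item the curve $\Gamma\setminus(\Sigma\times E)$;
\item the curve $\{s\}\times E$, for each point $s$ of $A$ outside $C$;
\item the rest of $X$.
\end{enumerate}
Their Euler characteristics are $1,-1,0,0,0$, because $|\Sigma|=e(C)$ and
$e(X)=0$. Let $k_{s}$ be the length of $A\cap C$ at $s$. The local series
is $p^{k_{s}}\Vsf^{\epsilon(s)}_{\lambda(s)}$ on (1) and
$\Vsf^{0}_{\lambda(s)}$ on (2). Since $n_{A}=1-h-\sum_{s}k_{s}$,
Lemma~\ref{lem:prod} gives
\[
p^{n_{A}}Q(I_{W_{A}})=\prod_{s\in\Sigma}
\Vsf^{\epsilon(s)}_{\lambda(s)}\big/\Vsf^{0}_{\lambda(s)} .
\]
Now sum over the $\lambda(s)$ and apply \eqref{eq:gottsche} to
$S\setminus C$. For diagonal $\Gamma$, the set $\Sigma$ is empty and
$e(C)=0$.
\end{proof}

To describe the ratios, we attach to $\lambda$ the set
\[
M_{\lambda}=\{\lambda_{r}-r+1: r\geq1\}\subset\ZZ .
\]
It contains all sufficiently negative integers and is bounded above.

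\begin{proposition}\label{prop:ratio}
In $\ZZ((p))$ we have
\[
\frac{\Vsf^{1}_{\lambda}}{\Vsf^{0}_{\lambda}}=\sum_{a\in M_{\lambda}}p^{-a},
\qquad
\frac{\Vsf^{2}_{\lambda}}{\Vsf^{0}_{\lambda}}
=1+\sum_{a\in M_{\lambda}}\ \sum_{b\notin M_{\lambda}}p^{b-a}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:ratio}}
For partitions, write $\kappa\succ\mu$ if
$\kappa_{1}\geq\mu_{1}\geq\kappa_{2}\geq\mu_{2}\geq\cdots$. Given
$M\subset\ZZ$, an \textbf{$M$-chain} is a sequence of partitions
$(\mu^{k})_{k\in\ZZ}$ whose $k$th step rises, $\mu^{k-1}\prec\mu^{k}$,
when $k\in M$, and falls, $\mu^{k-1}\succ\mu^{k}$, when $k\notin M$. The
next lemma is Gansner's formula. The pairs $(a,b)$ in it index the hooks
of a Young diagram.

\begin{lemma}\label{lem:hooks}
The $M$-chains with $\mu^{k}=\varnothing$ for $|k|>N$ have the generating
function
\[
\sum\ \prod_{k}t_{k}^{|\mu^{k}|}
=\prod_{\substack{-N\leq a<b\leq N+1\\ a\in M,\ b\notin M}}
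\frac{1}{1-t_{a}t_{a+1}\cdots t_{b-1}} .
\]
\end{lemma}

\begin{proof}
Put $t_{k}=w_{k+1}/w_{k}$. Then the $k$th step carries a variable $w_{k}$,
and a step from $\mu$ to $\mu'$ carrying $w$ has weight
$w^{|\mu|-|\mu'|}$. Suppose that a rising step carrying $w_{a}$ is
immediately followed by a falling step carrying $w_{b}$, say
$\mu\prec\kappa\succ\tau$. We compare such $\kappa$ with the partitions
$\rho$ satisfying $\mu\succ\rho\prec\tau$.

The conditions on $\kappa$ say that
$m=\kappa_{1}-\max(\mu_{1},\tau_{1})$ is nonnegative and that, for
$i\geq1$, the part $\kappa_{i+1}$ lies in the interval
\[
[\max(\mu_{i+1},\tau_{i+1}),\ \min(\mu_{i},\tau_{i})].
\]
The conditions on $\rho$ say that $\rho_{i}$ lies in the same interval.
Reflecting each interval about its midpoint gives a bijection
$\kappa\leftrightarrow(\rho,m)$ with $|\kappa|+|\rho|=|\mu|+|\tau|+m$.
Hence
\[
w_{a}^{|\mu|-|\kappa|}\,w_{b}^{|\kappa|-|\tau|}
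=(w_{b}/w_{a})^{m}\;w_{b}^{|\mu|-|\rho|}\,w_{a}^{|\rho|-|\tau|}.
\]
So we may exchange the two steps, together with their variables, at the
cost of a factor $(1-w_{b}/w_{a})^{-1}=(1-t_{a}\cdots t_{b-1})^{-1}$.
After one exchange for each pair $(a,b)$, all falling steps precede all
rising steps. The only such chain from $\varnothing$ to $\varnothing$ is
constant.
\end{proof}

Now let $M=M_{\lambda}$. Given $\pi$, let $\mu^{k}$ list its values at the
cells outside $\lambda$ on the diagonal $i-j=k$, in order of increasing
$i$. These cells and those of diagonal $k-1$ form a single zigzag path.
The path starts on diagonal $k$ exactly when that diagonal contains the
leftmost cell $(\lambda_{r},r-1)$ outside $\lambda$ in some row, that is,
when $k\in M$. Hence $\pi$ is weakly decreasing if and only if $(\mu^{k})$
is an $M$-chain.

Take $N$ larger than $\lambda_{1}$ and than the number of parts of
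$\lambda$. Let $\Vsf^{\epsilon}_{\lambda,N}$ be the part of
$\Vsf^{\epsilon}_{\lambda}$ coming from those $\pi$ which agree with
$\pi_{\epsilon}$ for $|i-j|\geq N$. For $\epsilon=0,1,2$ respectively,
such a $\pi$ has
\[
(|\mu^{-N}|,|\mu^{N}|)=(0,0),\ (0,1),\ (1,1),\qquad
\sum_{|k|<N}|\mu^{k}|-\|\pi\|=0,\ N,\ 2N-1 .
\]
Replacing $\mu^{k}$ by $\varnothing$ for $|k|>N$ identifies these $\pi$
with the chains of Lemma~\ref{lem:hooks} having the displayed values of
$|\mu^{\pm N}|$.

Set $t_{N}=\xi$, $t_{-N}=\eta$, and $t_{k}=p$ for $|k|<N$. Then
$\Vsf^{0}_{\lambda,N}$, $p^{N}\Vsf^{1}_{\lambda,N}$ and
$p^{2N-1}\Vsf^{2}_{\lambda,N}$ are the coefficients of $1$, $\xi$ and
$\xi\eta$ in the product of Lemma~\ref{lem:hooks}. The factors free of
$\xi$ and $\eta$ multiply to $\Vsf^{0}_{\lambda,N}$. The others are
\[
\frac{1}{1-\xi\eta\,p^{2N-1}}\
\prod_{\substack{a\in M\\ a>-N}}\frac{1}{1-\xi p^{N-a}}\
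\prod_{\substack{b\notin M\\ b\leq N}}\frac{1}{1-\eta p^{N+b-1}} .
\]
The coefficients of $\xi$ and $\xi\eta$ here are $p^{N}\sum_{a}p^{-a}$ and
$p^{2N-1}(1+\sum_{a,b}p^{b-a})$. Letting $N\to\infty$ proves the
proposition. \qed

\section{The unweighted series for $h=0$}

Write $(a)_{j}=\prod_{0\leq i<j}(1-aq^{i})$. The $q$-binomial theorem
\cite[Thm.~2.1]{Andrews} says that
\[
\sum_{j\geq0}\frac{(a)_{j}}{(q)_{j}}z^{j}=\frac{(az)_{\infty}}{(z)_{\infty}} .
\]

\begin{lemma}\label{lem:R1}
$\displaystyle R_{1}=\frac{1}{1-p}\prod_{m\geq1}
\frac{1-q^{m}}{(1-pq^{m})(1-p^{-1}q^{m})}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ratio},
$R_{1}=\sum_{\lambda}\sum_{i\geq0}q^{|\lambda|}p^{i-\lambda_{i+1}}$. A
partition with $\lambda_{i+1}=j$ consists of an $(i+1)\times j$ rectangle,
a partition with at most $i$ parts, and a partition with parts at most
$j$. We sum over $i$ and then over $j$, using the $q$-binomial theorem
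with $a=0$ and then with $a=p$:
\begin{align*}
R_{1}&=\sum_{i,j\geq0}\frac{p^{i-j}q^{(i+1)j}}{(q)_{i}(q)_{j}}
=\sum_{j\geq0}\frac{(q/p)^{j}}{(q)_{j}\,(pq^{j})_{\infty}}\\
&=\frac{1}{(p)_{\infty}}\sum_{j\geq0}\frac{(p)_{j}}{(q)_{j}}(q/p)^{j}
=\frac{(q)_{\infty}}{(p)_{\infty}(q/p)_{\infty}} .\qedhere
\end{align*}
\end{proof}

For $h=0$ the linear system consists of one curve $C\cong\PP^{1}$, and
there are no diagonal curves. Equation \eqref{eq:sum} and
Proposition~\ref{prop:Z} give
\[
q\,\DThat_{0}(X)=p\,P^{22}R_{1}^{2},
\]
which is the first formula of Theorem~\ref{thm:main}.

\section{The unweighted series for $h=1$}

\subsection{Vertical curves}

\begin{lemma}\label{lem:R2}
$\displaystyle R_{2}=P\Bigl(1+\frac{p}{(1-p)^{2}}
+\sum_{d\geq1}\sum_{k|d}k(p^{k}+p^{-k})q^{d}\Bigr)$.
\end{lemma}

\begin{proof}
For $k\neq0$, let $c_{k}$ be the sum of $q^{|\lambda|}$ over the pairs
$(\lambda,a)$ with $a\in M_{\lambda}$ and $a+k\notin M_{\lambda}$. By
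Proposition~\ref{prop:ratio}, $R_{2}=P+\sum_{k\neq0}c_{k}p^{k}$.

Let $k>0$. Each residue class modulo $k$, read in increasing order, begins
inside $M_{\lambda}$ and ends outside it. So it leaves $M_{\lambda}$ once
more often than it enters, and
\[
c_{k}-c_{-k}=kP .
\]
The sets $M_{\lambda}$ are exactly those obtained from $\ZZ_{\leq0}$ by
exchanging finitely many elements for equally many positive integers, and
$|\lambda|$ is the resulting increase in the sum of the elements. Thus
replacing $a$ by $a+k$ turns $M_{\lambda}$ into $M_{\mu}$ with
$|\mu|=|\lambda|+k$. The map $(\lambda,a)\mapsto(\mu,a+k)$ is a bijection
from the pairs counted by $c_{k}$ to those counted by $c_{-k}$, so
\[
c_{-k}=q^{k}c_{k} .
\]
Therefore $c_{k}=kP/(1-q^{k})$ and $c_{-k}=kq^{k}P/(1-q^{k})$. Expanding
in $q$ gives the lemma.
\end{proof}

By Proposition~\ref{prop:Z}, a smooth fiber contributes $P^{24}$ and a
nodal fiber contributes $P^{23}R_{2}$. The smooth fibers are parameterized
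by a curve of Euler characteristic $-22$. So the first term of
\eqref{eq:sum} is $-22P^{24}+24P^{23}R_{2}$, which equals
\begin{equation}\label{eq:vert}
24P^{24}\Bigl(\frac{1}{12}+\frac{p}{(1-p)^{2}}
+\sum_{d\geq1}\sum_{k|d}k(p^{k}+p^{-k})q^{d}\Bigr).
\end{equation}

\subsection{Diagonal curves}\label{subsec:diag}
We count these as in \cite{Bryan}. Write $E=\CC/\Lambda$, and choose an
origin on each smooth fiber. Up to translation, a diagonal curve of degree
$d$ is a smooth fiber $C$ together with an isogeny $C\to E$ of degree $d$.
Such an isogeny amounts to a sublattice $\Lambda'\subset\Lambda$ of index
$d$ and an isomorphism of elliptic curves $C\cong\CC/\Lambda'$.

There are $\sum_{k|d}k$ such sublattices. The $j$-map has degree $24$,
since it has a simple pole at each nodal fiber. By our genericity
assumption, each $\CC/\Lambda'$ is therefore isomorphic to exactly $24$
fibers, and to each of them in exactly two ways. By
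Proposition~\ref{prop:Z}, the second term of \eqref{eq:sum} is
\begin{equation}\label{eq:diag}
48P^{24}\sum_{d\geq1}\sum_{k|d}k\,q^{d}.
\end{equation}
Adding \eqref{eq:vert} and \eqref{eq:diag} gives the formula for
$\DThat_{1}(X)$.

\section{Weighting by the Behrend function}

\subsection{Reduction to a sign}
Assume Conjecture~\ref{conj:BK}. Proposition~\ref{prop:reduce} expresses
$\Zsf(\Gamma)$ and $\Zhat(\Gamma)$ as integrals over admissible $A$. By
the conjecture, the first integrand is the second multiplied by
$-(-1)^{n_{A}}\nu(W_{A})$. We prove below, without using the conjecture,
that
\begin{equation}\label{eq:sign}
(-1)^{n_{A}}\nu(W_{A})=
\begin{cases}
\phantom{-}1&\text{if $\Gamma$ is vertical,}\\
-1&\text{if $\Gamma$ is diagonal.}
\end{cases}
\end{equation}
So $\Zsf(\Gamma)=-\Zhat(\Gamma)$ for vertical $\Gamma$, and
$\Zsf(\Gamma)=\Zhat(\Gamma)$ for diagonal $\Gamma$. It follows that
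$\DT_{0}(X)=-\DThat_{0}(X)$, and that $q\,\DT_{1}(X)$ is \eqref{eq:diag}
minus \eqref{eq:vert}. These are the remaining assertions of
Theorem~\ref{thm:main}.

\subsection{The sign for vertical curves}
Recall that $\Hilb^{d}(S)$ is smooth of dimension $2d$ \cite{Fogarty}.
Since the intersection form of $S$ is even, the vertical case of
\eqref{eq:sign} follows from the next proposition.

\begin{proposition}\label{prop:smooth}
Let $C\subset S$ be any integral curve, and let $A\subset S$ be any finite
subscheme of length $d$. Put $W=(C\times\{o\})\cup(A\times E)$ and
$n=\chi(\cO_{W})$. Then $\Hilb(X)$ is smooth at $W$, of dimension
$2d+2+n+C^{2}$.
\end{proposition}

\begin{proof}
On $S$, put $I=I_{A}$, $J=I_{A}\cap I_{C}$ and $L=I/J$. Then $L$ is a
nonzero ideal of $\cO_{C}$, and $J=I_{A'}(-C)$ for a finite subscheme $A'$
of some length $d'$. Let $\iota\colon S\to X$ be the inclusion of
$S\times\{o\}$. We have $I_{W}=J\boxtimes\cO_{E}+I\boxtimes\cO_{E}(-o)$
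and an exact sequence
\begin{equation}\label{eq:OW}
0\to\iota_{*}L\to\cO_{W}\to\cO_{A\times E}\to0 .
\end{equation}
Hence $\chi(L)=n$. Riemann--Roch on $S$ gives
\[
\chi(J,L)=n+C^{2},\qquad\chi(I,I)=2-2d,\qquad\chi(J,J)=2-2d'.
\]
Put $D=2d+2+\chi(J,L)$. We show that, at $W$, the Hilbert scheme has
dimension at least $D$ and its tangent space has dimension at most $D$.

\smallskip
\emph{The dimension.} Let $B=\Hilb^{d'}(S)\times\Hilb^{d}(S)$. For
$b=(A'_{b},A_{b})\in B$, write $J_{b}=I_{A'_{b}}(-C)$ and
$I_{b}=I_{A_{b}}$. By Serre duality,
$\Ext^{2}(J_{b},I_{b})=\Hom(I_{b},J_{b})^{*}=0$. So near $(A',A)$ the
complex $R\Hom(J_{b},I_{b})$ is represented, compatibly with base change,
by a map of vector bundles $V_{0}\to V_{1}$.

Let $Y\subset\PP(V_{0})$ be the zero locus of $\cO(-1)\to V_{1}$. It
parameterizes nonzero maps $\psi\colon J_{b}\to I_{b}$ up to scale, and at
every point it has dimension at least
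\[
2d+2d'+\chi(J,I)-1=2d+2d'+\chi(J,J)+\chi(J,L)-1=D-1 .
\]
Each $\psi$ is injective, so the cokernels form a flat family. For
$x\in E$, the kernels of
\[
I_{b}\boxtimes\cO_{E}\longrightarrow\operatorname{coker}(\psi)\boxtimes\cO_{x}
\]
are therefore the ideals of a flat family of subschemes of $X$ over
$Y\times E$. This family contains $W$. Each member determines $x$, as the
position of its vertical component. It also determines $\psi(J_{b})$ and
$I_{b}$, as the ideals of its slices over $x$ and over any other point.
Thus $Y\times E\to\Hilb(X)$ is injective on points, and $\Hilb(X)$ has
dimension at least $D$ at $W$.

\smallskip
\emph{The tangent space.} By \eqref{eq:OW}, the tangent space sits in an
exact sequence
\[
0\to\Hom_{S}(\iota^{*}I_{W},L)\to\Hom_{X}(I_{W},\cO_{W})
\xrightarrow{\ \alpha\ }\Hom_{X}(I_{W},\cO_{A\times E}).
\]
The formula for $I_{W}$ gives $\iota^{*}I_{W}\cong J\oplus L$. Also
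$\Hom(L,L)=\CC$, because $L$ is torsion free of rank one on an integral
projective curve. Hence
\begin{equation}\label{eq:ker}
\dim\ker\alpha=\dim\Hom(J,L)+1 .
\end{equation}

A map $I_{W}\to\cO_{A\times E}$ is determined by its restriction to
$I\boxtimes\cO_{E}(-o)$, since the target has no sections supported on
$S\times\{o\}$. This restriction lies in
$\Hom(I,\cO_{A})\otimes H^{0}(\cO_{E}(o))$. As $E$ has genus one,
$H^{0}(\cO_{E}(o))=H^{0}(\cO_{E})$. So the map is the restriction of
$v\boxtimes1$ for a unique $v\in\Hom(I,\cO_{A})$.

Pulling back the extension $0\to I\to\cO_{S}\to\cO_{A}\to0$ along $v$
gives a class $\partial v\in\Ext^{1}(I,I)$. The map $\partial$ is
injective, because $\Hom(I,I)=\Hom(I,\cO_{S})$. Consider the composite
\[
\theta\colon\Ext^{1}(I,I)\to\Ext^{1}(J,I)\to\Ext^{1}(J,L).
\]
The class $\theta(\partial v)$ is the pullback of
$0\to L\to\cO_{S}/J\to\cO_{A}\to0$ along $v|_{J}$. Suppose that $v$ comes
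from a map $I_{W}\to\cO_{W}$. Restricting that map to $J\boxtimes\cO_{E}$
and applying $\iota^{*}$ lifts $v|_{J}$ to $\iota^{*}\cO_{W}=\cO_{S}/J$,
so $\theta(\partial v)=0$. Thus the image of $\alpha$ embeds in
$\ker\theta$.

It remains to bound $\ker\theta$. Any map $I\to L$ kills $I_{C}I$. It then
kills $J$, because $J/I_{C}I$ has finite length and $L$ is pure. So
$\Hom(I,L)=\Hom(L,L)=\CC$. In the exact sequence
\[
\Ext^{1}(I,I)\to\Ext^{1}(J,I)\to\Ext^{2}(L,I)\to\Ext^{2}(I,I)\to\Ext^{2}(J,I),
\]
Serre duality now shows that the last three terms are $\CC$, $\CC$ and
$0$. Hence the first arrow is onto. The cokernel of
$\Ext^{1}(J,I)\to\Ext^{1}(J,L)$ embeds in $\Ext^{2}(J,J)=\CC$. So $\theta$
has rank at least $\dim\Ext^{1}(J,L)-1$, while its source has dimension
$2-\chi(I,I)=2d$. Finally, $\Ext^{2}(J,L)=\Hom(L,J)^{*}=0$. Combining this
with \eqref{eq:ker}, we obtain
\[
\dim\Hom_{X}(I_{W},\cO_{W})
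\leq\bigl(\dim\Hom(J,L)+1\bigr)+\bigl(2d-\dim\Ext^{1}(J,L)+1\bigr)=D .
\qedhere
\]
\end{proof}

\subsection{The sign for diagonal curves}
Here $W_{A}$ is the disjoint union of $\Gamma$ and $A\times E$, so
$n_{A}=0$ and $\nu(W_{A})=\nu(\Gamma)\,\nu(A\times E)$.

The tangent space of $\Hilb(X)$ at $A\times E$ is
$\Hom(I_{A},\cO_{A})\otimes H^{0}(\cO_{E})$. Its dimension is
$2\operatorname{length}A$, and moving $A$ in $\Hilb(S)$ gives a family of
the same dimension. Hence $\nu(A\times E)=1$.

Since $\Gamma$ is the graph of an unramified map $C\to E$, its normal
bundle is isomorphic to $T_{S}|_{C}$. The class of the extension
\[
0\to T_{C}\cong\cO_{C}\to T_{S}|_{C}\to\cO_{C}\to0
\]
is the Kodaira--Spencer class of the fibration at $C$. It is nonzero,
because $C$ is isogenous to $E$ and so the $j$-map is unramified there.
Thus $h^{0}(T_{S}|_{C})=1$. The translates of $\Gamma$ form a family of
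dimension one, so $\Hilb(X)$ is smooth of dimension one at $\Gamma$, and
$\nu(\Gamma)=-1$. This proves \eqref{eq:sign}, and with it
Theorem~\ref{thm:main}.

\section{Remarks on $h>1$}

Proposition~\ref{prop:smooth} places no restriction on the genus or the
singularities of $C$, so it supplies the sign at such curves for every
$h$. The step which does not extend is Lemma~\ref{lem:circle}. For $h>1$,
a general member of $|\beta|$ has a finite automorphism group. A proof
along these lines would need another way to isolate the curves $W_{A}$ in
the weighted count, together with local series for singularities worse
than nodes and an enumeration of the diagonal curves.

\begin{thebibliography}{99}

\bibitem{ALM} D.~Accadia, D.~Lewa\'nski and S.~Monavari, \emph{On the
combinatorics of the refined 1-leg DT/PT correspondence},
arXiv:2603.29435.

\bibitem{Andrews} G.~E. Andrews, \emph{The theory of partitions},
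Addison-Wesley, 1976.

\bibitem{BM} R.~Bacher and L.~Manivel, \emph{Hooks and powers of parts in
partitions}, S\'em. Lothar. Combin. \textbf{47} (2002), B47d.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Behrend} K.~Behrend, \emph{Donaldson--Thomas type invariants via
microlocal geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem{Bess} C.~Bessenrodt, \emph{On hooks of Young diagrams}, Ann.
Comb. \textbf{2} (1998).

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{On fixed point schemes of
actions of multiplicative and additive groups}, Topology \textbf{12}
(1973).

\bibitem{BO} S.~Bloch and A.~Okounkov, \emph{The character of the infinite
wedge representation}, Adv. Math. \textbf{149} (2000).

\bibitem{Bryan} J.~Bryan, \emph{The Donaldson--Thomas theory of
$K3\times E$ via the topological vertex}, arXiv:1504.02920.

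\bibitem{BK} J.~Bryan and M.~Kool, \emph{Donaldson--Thomas invariants of
local elliptic surfaces via the topological vertex}, arXiv:1608.07369.

\bibitem{BKY} J.~Bryan, M.~Kool and B.~Young, \emph{Trace identities for
the topological vertex}, arXiv:1603.05271.

\bibitem{Fogarty} J.~Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. \textbf{90} (1968).

\bibitem{Gansner} E.~R. Gansner, \emph{The Hillman--Grassl correspondence
and the enumeration of reverse plane partitions}, J. Combin. Theory Ser.~A
\textbf{30} (1981).

\bibitem{GT} A.~Gholampour and R.~P. Thomas, \emph{Degeneracy loci,
virtual cycles and nested Hilbert schemes II}, arXiv:1902.04128.

\bibitem{GY} C.~Godar and B.~Young, \emph{Bijectivizing the PT--DT
correspondence}, Electron. J. Combin. \textbf{32} (2025),
arXiv:2411.09920.

\bibitem{KY} T.~Kawai and K.~Yoshioka, \emph{String partition functions
and infinite products}, Adv. Theor. Math. Phys. \textbf{4} (2000).

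\bibitem{Kodaira} K.~Kodaira, \emph{On compact analytic surfaces II}, Ann.
of Math. \textbf{77} (1963).

\bibitem{Ob} G.~Oberdieck, \emph{On reduced stable pair invariants},
arXiv:1605.04631.

\bibitem{OP} G.~Oberdieck and R.~Pandharipande, \emph{Curve counting on
$K3\times E$, the Igusa cusp form $\chi_{10}$, and descendent
integration}, in $K3$ surfaces and their moduli, Birkh\"auser, 2016.

\bibitem{OPix} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly
equations and the Igusa cusp form conjecture}, Invent. Math. \textbf{213}
(2018).

\bibitem{OS} G.~Oberdieck and J.~Shen, \emph{Curve counting on elliptic
Calabi--Yau threefolds via derived categories}, arXiv:1608.07073.

\bibitem{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of
Schur process with application to local geometry of a random
3-dimensional Young diagram}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{ORV} A.~Okounkov, N.~Reshetikhin and C.~Vafa, \emph{Quantum
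Calabi--Yau and classical crystals}, in The unity of mathematics,
Birkh\"auser, 2006.

\bibitem{Pak} I.~Pak, \emph{Hook length formula and geometric
combinatorics}, S\'em. Lothar. Combin. \textbf{46} (2001).

\end{thebibliography}

\end{document}
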